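# Conjugacy classes, orbit harmonics and the identity $x^N=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** By reducing partial permutations to patterns on a few marked points, we compute the graded character of the orbit harmonics ring of an arbitrary conjugacy class of the symmetric group, in all degrees up to a quarter of the length of its longest cycle. For the class of long cycles this gives the cocharacter of the identity $x^N=0$ in all degrees $m\le(4N+1)/3$, and part of it for $m\le 2N$. For general $N$ that cocharacter was known for $m\le N+2$.

## 1. Introduction

We begin with the notations for symmetric functions (see [Ma95, chap. I]). The ground field has characteristic zero. The letters $p_i$, $h_i$, $e_i$, $s_\lambda$ have their usual meanings, "ch" is the Frobenius characteristic and "$*$" the Kronecker product. In a plethysm $f[g]$ the letter $q$ is treated as a variable. Put

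$$\Omega[g]:=\sum_{i\ge0}h_i[g],\qquad Z_j:=\frac1j\sum_{i\mid j}\varphi(i)\,(1+p_i)^{j/i},$$

where $\varphi$ is Euler's function. If $K$ is the conjugacy class of $\mathfrak S_n$ whose elements have $m_j$ cycles of length $j$, define the symmetric functions $\Phi_d(K)$ by

$$\sum_{d\ge0}\Phi_d(K)\,q^d:=\Omega\Bigl[\frac{q\,p_1^2}{1-q-q\,p_1}\Bigr]\prod_{j\ge1}h_{m_j}\bigl[1+q^j(Z_j-1)\bigr].\tag{1.1}$$

Let $z_{ab}$ be the function on $\mathfrak S_n$ equal to $1$ if $\sigma(a)=b$ and to $0$ otherwise. For a subset $K$ of $\mathfrak S_n$ stable under conjugation, let $V_d(K)$ be the space of functions on $K$ given by polynomials of degree at most $d$ in the $z_{ab}$. Set $V_{-1}(K):=0$ and

$$R_d(K):=V_d(K)/V_{d-1}(K).$$

These spaces are $\mathfrak S_n$-modules under conjugation. The $R_d(K)$ are the homogeneous components of the *orbit harmonics ring* of $K$. For the whole group they are known [EFP11], [Rh24].

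**Theorem 1.1** (Ellis, Friedgut, Pilpel; Rhoades). *For $0\le d<n$ we have*

$$\operatorname{ch}V_d(\mathfrak S_n)=\sum_{\lambda\vdash n,\ \lambda_1\ge n-d}s_\lambda*s_\lambda.\tag{1.2}$$

*The dimension of that module is the number of permutations in $\mathfrak S_n$ having an increasing subsequence of length $n-d$.*

Liu, Ma, Rhoades and Zhu [LMRZ24] treated the conjugacy classes of involutions, leaving the other classes open. Li, Liu and Rhoades [LLR26] obtained an alternating formula for the set of derangements. Our aim is to show that (1.1) gives the character of $R_d(K)$ for every class $K$ having a cycle of length at least $4d$, and to apply this to nil algebras. Two descriptions are needed first, by partial permutations and by words.

1.1. *The cycle-path decomposition.* A *partial permutation* of $[n]$ is a set $F$ of arcs $(a,b)$ with distinct origins and distinct ends. Write $\operatorname{dom}F$ and $\operatorname{im}F$ for the sets of origins and ends, and say that $F$ *uses* the points of their union. The functions

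$$z_F:=\prod_{(a,b)\in F}z_{ab}\qquad(\#F\le d)$$

span $V_d(K)$. The graph of $F$ splits into cycles and directed paths, each unused point being a path of length zero. This decomposition was exploited by Hamaker and Rhoades [HR22]. Let $\operatorname{cyc}F$ be the number of points lying on the cycles. Call $F$ a *forest* if $\operatorname{cyc}F=0$. A forest with $d$ arcs has $n-d$ paths.

*Example.* For $n=9$ and $F=\{(2,2),(3,7),(7,3),(1,5),(5,4),(8,6)\}$ the cycles are $(2)$ and $(3\,7)$. The paths are $1\to5\to4$, $8\to6$ and $9$, and $\operatorname{cyc}F=3$.

1.2. *The nil identity.* Fix $N\ge1$. Let $P_m$ be the space of multilinear polynomials in the noncommuting variables $x_1,\dots,x_m$. Let $I_m(N)\subset P_m$ consist of the consequences of the identity $x^N=0$ for associative algebras without unit. The character and the dimension of $P_m/I_m(N)$ are the $m$-th *cocharacter* and *codimension* of that identity.

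By the Dubnov–Ivanov–Nagata–Higman theorem (see [DF04]) there is a least integer $\nu(N)$ such that $I_m(N)=P_m$ for $m\ge\nu(N)$. Kuzmin [Ku75] and Razmyslov [Ra74] proved respectively the two inequalities

$$N(N+1)/2\le\nu(N)\le N^2,$$

and Kuzmin conjectured that the first is an equality. Benanti and Drensky [BD99] described $I_m(N)$ for $m\le N+2$. We know of no higher degree that has been determined for general $N$.

Put $n:=m+1$ and let $C_n$ be the class of $n$-cycles. Identify the word $x_{i_1}\cdots x_{i_m}$ with the indicator function of the cycle $(n\ i_1\ \cdots\ i_m)$. Then $P_m$ becomes the space of all functions on $C_n$.

The space $I_m(N)$ is spanned by the multilinear elements

$$u\Bigl(\sum_{\pi\in\mathfrak S_N}w_{\pi(1)}\cdots w_{\pi(N)}\Bigr)v,$$

where the words $w_i$ are nonempty and $u$, $v$ may be empty. Such an element is the function $z_F$, where $F$ is the forest whose $N+1$ paths are $w_1,\dots,w_N$ and $v\,n\,u$. Every forest with $N+1$ paths arises in this way. If a forest has more paths, its function on $C_n$ is the sum of those obtained by joining a fixed path to each of the others. Hence

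$$I_m(N)=V_d(C_n)\qquad(n=m+1,\ d=m-N\ge0).\tag{1.3}$$

This is a form of the link between nil identities and trace identities found by Razmyslov [Ra74] and Procesi [Pr76]. It makes $I_m(N)$ a module over $\mathfrak S_{m+1}$.

*Example.* For $N=2$, $m=4$ the forest with paths $5\to3$, $1\to4$ and $2$ lies in the two cycles $(5\,3\,1\,4\,2)$ and $(5\,3\,2\,1\,4)$. It represents $x_3(x_1x_4\cdot x_2+x_2\cdot x_1x_4)$.

For a partition $\mu$ write $\mu[n]:=(n-|\mu|,\mu_1,\mu_2,\dots)$. The multiplicity of $\mu[n]$ in a module is taken to be zero if $\mu[n]$ is not a partition. Also put

$$E_k:=\sum_{\lambda\vdash k,\ \lambda_1>N}s_\lambda*s_\lambda,\qquad \sum_{k\ge0}T_k:=\prod_{i\ge1}(1-p_i)\sum_{k\ge0}E_k,\tag{1.4}$$

with $T_k$ homogeneous of degree $k$. Let $a_k$ be the number of permutations in $\mathfrak S_k$ having an increasing subsequence of length $N+1$. Our results are the following.

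**Theorem 1.2.** *Let $K$ be a conjugacy class of $\mathfrak S_n$, let $L$ be the length of its longest cycle, and let $d\ge0$.*

(1) *If $|\mu|\le L-2d$, the multiplicity of $\mu[n]$ in $R_d(K)$ is $\langle\Phi_d(K),s_\mu\rangle$.*

(2) *If $4d\le L$, then $\operatorname{ch}R_d(K)=\sum_\mu\langle\Phi_d(K),s_\mu\rangle\,s_{\mu[n]}$.*

**Theorem 1.3.** *Let $N\le m\le2N$.*

(1) *If $|\mu|\le2N+1-m$, the multiplicity of $\mu[m+1]$ in $I_m(N)$ is the coefficient of $q^{m-N}s_\mu$ in*

$$\frac1{1-q}\,\Omega\Bigl[\frac{q\,p_1^2}{1-q-q\,p_1}\Bigr].$$

(2) *If $3m\le4N+1$, there is no other constituent, and $\operatorname{ch}I_m(N)=T_{m+1}$. The $m$-th cocharacter of $x^N=0$ then has characteristic $p_1^m-\partial T_{m+1}/\partial p_1$, and the $m$-th codimension is*

$$m!-a_{m+1}+(m+1)\,a_m.\tag{1.5}$$

These theorems do not settle either problem in all degrees. By (1.3) the largest $d$ with $R_d(C_{m+1})\ne0$ is

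$$m-\max\{N:\nu(N)\le m\},$$

so that a complete answer for the long cycles alone would decide Kuzmin's conjecture. Some restriction on $m$ is also necessary in (1.5), whose value is $-4$ for $(N,m)=(2,4)$ and $-110$ for $(N,m)=(3,6)$. We do not know whether (1.5) holds for all $m<2N$.

## 2. The patterns

Throughout this section $K$ is a conjugacy class, $L$ is the length of its longest cycle, and $d\ge1$. Fix $s$ with $0\le s\le n$. The points of $Y:=[s]$ are said to be *marked* and the others *neutral*. Let $H$ be the group of permutations of the neutral points. We shall find a basis of the space $V_d(K)^H$ of $H$-invariants.

2.1. *The reduction.* A *pattern* is a pair $(G,k)$, where $G$ is a partial permutation of $Y$ and $k=(k_a)$ is a family of nonnegative integers indexed by $\operatorname{dom}G$. Its *weight* is $\sum_a(k_a+1)$. The *length* of a cycle of $G$ is the same sum taken over the points of that cycle. The pattern is *admissible* if, for each $j$, it has at most $m_j$ cycles of length $j$.

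Let $f_{G,k}(\sigma):=1$ if, for each arc $(a,b)$ of $G$, the points $\sigma(a),\dots,\sigma^{k_a}(a)$ are neutral and $\sigma^{k_a+1}(a)=b$. Let $f_{G,k}(\sigma):=0$ otherwise. This function is the sum of the $z_F$ over all $F$ obtained from $G$ by inserting $k_a$ neutral points into each arc $(a,b)$. It therefore belongs to $V_d(K)^H$ when the weight is at most $d$. It vanishes on $K$ when the pattern is not admissible.

*Example.* Take $s=5$ and write each neutral point as $0$. The path $1\to0\to0\to4\to2$ together with the cycle $(3\ 0)$ gives $G=\{(1,4),(4,2),(3,3)\}$ and $k_1=2$, $k_4=0$, $k_3=1$. The weight is $6$. The pattern is admissible if and only if $m_2\ge1$.

Let $\bar z_F$ be the average of $z_F$ under $H$. The $\bar z_F$ with $\#F\le d$ span $V_d(K)^H$. Say that $F$ is *reduced* if each of its cycles contains a marked point and each of its paths of positive length begins and ends at a marked point. In that case $\bar z_F$ is a multiple of some $f_{G,k}$ of weight $\#F$. If $F$ is not reduced, one of the following two steps applies.

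(A) Suppose that a path of $F$ ends with an arc $(a,c)$, where $c$ is neutral. Put $F':=F\setminus\{(a,c)\}$. On the whole of $\mathfrak S_n$ we have

$$z_{F'}=\sum_{b\notin\operatorname{im}F'}z_{F'\cup\{(a,b)\}}.\tag{2.1}$$

If $b$ is neutral, different from $a$ and not used by $F'$, then $F'\cup\{(a,b)\}$ lies in the $H$-orbit of $F$. There is at least one such $b$, namely $c$. All other partial permutations in (2.1), including $F'$, use fewer neutral points than $F$. Averaging (2.1) thus expresses a positive multiple of $\bar z_F$ by means of partial permutations that have at most $\#F$ arcs and use fewer neutral points. A path beginning at a neutral point is treated in the same way, by summing over origins.

(B) Suppose that $F$ has a cycle $\gamma$ made of $j$ neutral points. Put $F':=F\setminus\gamma$. On $K$ we have

$$m_j\,z_{F'}=\sum_{\gamma'}z_{\gamma'}\,z_{F'},\tag{2.2}$$

where $\gamma'$ runs over all cycles of length $j$ on points of $[n]$. Each nonzero term is a function $z_{F'\cup\gamma'}$ with at most $\#F$ arcs. If $\gamma'$ consists of neutral points not used by $F'$, as $\gamma$ does, then $F'\cup\gamma'$ lies in the orbit of $F$. All other terms use fewer neutral points than $F$. Averaging gives the same conclusion as in (A).

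Induction on the number of neutral points used yields the next statement.

**Proposition 2.1.** *The functions $f_{G,k}$, where $(G,k)$ is admissible of weight at most $d$, span $V_d(K)^H$.*

2.2. *The complete symmetric polynomials.* In this subsection $h_i$ and $e_i$ are taken in $l\ge1$ variables $t_1,\dots,t_l$. Put $D:=\prod_a(1-t_a)$, so that $1/D=\sum_ih_i$ and

$$h_{i+l}=e_1h_{i+l-1}-e_2h_{i+l-2}+\cdots+(-1)^{l-1}e_lh_i\qquad(i\ge0).\tag{2.3}$$

Let $i\ge1$. At a common zero of $h_i,\dots,h_{i+l-1}$ over an algebraic closure, all the later $h$'s vanish by (2.3). The series $1/\prod_a(1-t_aX)$ is then a polynomial in $X$, which forces $t=0$. These $l$ homogeneous polynomials therefore form a regular sequence in any order, as was noted in [CKW09]. Relation (2.3) also gives the equality of ideals

$$(h_{i+1},h_{i+2},\dots)=(h_{i+1},\dots,h_{i+l-1},\,e_lh_i).\tag{2.4}$$

**Proposition 2.2.** *Let $r\ge2d$ and let $P$ be a polynomial of degree at most $d$. If the homogeneous component of degree $r$ of the series $P/D$ is zero, then $D$ divides $P$.*

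*Proof.* Let $P\ne0$ have degree $j$ and homogeneous components $P_0,\dots,P_j$. Put $i:=r-j$, so that $i\ge d\ge j$. The hypothesis reads

$$P_jh_i+P_{j-1}h_{i+1}+\cdots+P_0h_r=0.$$

By (2.4) there is a homogeneous polynomial $Q$ of degree $j-l$, equal to zero if $j<l$, such that

$$(P_j-e_lQ)\,h_i\in(h_{i+1},\dots,h_{i+l-1}).$$

By regularity $P_j-e_lQ$ belongs to the same ideal. That ideal has no nonzero element of degree $j\le i$, so $P_j=e_lQ$.

The polynomial $P-(-1)^lDQ$ is then zero or of degree less than $j$. It satisfies the same hypothesis, because $Q$ has no component of degree $r$. We conclude by induction on the degree. ∎

2.3. *The independence.* Assume now that $L\ge s+2d$, and suppose that

$$\sum c_{G,k}\,f_{G,k}=0\quad\text{on }K,\tag{2.5}$$

where the sum runs over the admissible patterns of weight at most $d$ and some coefficient is nonzero. The *cyclic part* of a pattern is the set of its cycles, with their labels $k_a$. Among the patterns with nonzero coefficient choose one whose cyclic part $\Gamma$ is minimal for inclusion. Let $Y'$ be the set of marked points not lying on $\Gamma$. Put $l:=\#Y'$ and $r:=L-l\ge2d$.

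We evaluate (2.5) on the permutations $\sigma\in K$ built as follows:

- the cycles of $\Gamma$ are filled with neutral points as their labels prescribe;
- one cycle of length $L$ carries all the points of $Y'$, together with $r$ neutral points;
- all the remaining cycles are neutral.

Such permutations exist, since $\Gamma$ is admissible and its cycles have length at most $d<L$.

If a pattern of weight at most $d$ satisfies $f_{G,k}(\sigma)=1$, its cyclic part is contained in $\Gamma$. By minimality its coefficient is zero unless that cyclic part equals $\Gamma$. So only the patterns made of $\Gamma$ and a labelled forest $(G',k')$ on $Y'$ contribute. Write $c'_{G',k'}$ for their coefficients. If $l=0$ there is a single such pattern, and its coefficient must vanish, a contradiction.

Let $l\ge1$ and fix a cyclic permutation $\tau$ of $Y'$. For each family $\alpha=(\alpha_a)_{a\in Y'}$ of nonnegative integers with sum $r$, form the long cycle of $\sigma$ by inserting $\alpha_a$ neutral points after $a$ in $\tau$. Then (2.5) becomes

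$$\sum_{G'\subset\tau,\ k'}c'_{G',k'}\,\chi\bigl(\alpha_a=k'_a\text{ for all }a\in\operatorname{dom}G'\bigr)=0,$$

where $\chi(\cdot)$ is $1$ or $0$ according as the statement is true or false. Multiply by $\prod_at_a^{\alpha_a}$ and sum over $\alpha$. The result says that the component of degree $r$ of $P/D$ is zero, where

$$P:=\sum_{G'\subset\tau,\ k'}c'_{G',k'}\prod_{a\in\operatorname{dom}G'}t_a^{k'_a}(1-t_a).\tag{2.6}$$

As $\deg P\le d$, Proposition 2.2 shows that $D$ divides $P$.

Now $1$ and the $t^k(1-t)$ $(k\ge0)$ form a basis of the polynomials in one variable. The products $\prod_{a\in J}t_a^{k_a}(1-t_a)$, with $J\subset Y'$, therefore form a basis of the polynomials in the $t_a$. Those with $J=Y'$ span the multiples of $D$.

In (2.6) we always have $\operatorname{dom}G'\ne Y'$, because $G'$ is a forest. Moreover, a forest $G'\subset\tau$ is determined by its domain. Hence every coefficient in (2.6) is zero. Since each forest on $Y'$ lies in some $\tau$, all the $c'_{G',k'}$ vanish, contrary to the choice of $\Gamma$. With Proposition 2.1 this establishes the following result, which is also trivially true for $d=0$.

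**Proposition 2.3.** *If $L\ge s+2d$, the functions $f_{G,k}$, where $(G,k)$ is admissible of weight at most $d$, form a basis of $V_d(K)^H$.*

**Corollary 2.4.** *If $L\ge s+2d$, the $\mathfrak S_s$-module $R_d(K)^H$ is the permutation module on the admissible patterns of weight exactly $d$.*

## 3. The characters

3.1. *The plethystic formula.* A pattern is a set of connected components, which are of three kinds.

- An isolated point has characteristic $p_1$.
- The labelled paths on $j\ge2$ points have characteristic $p_1^j\,(q/(1-q))^{j-1}$, where $q$ records the weight. The sum over $j$ is $q\,p_1^2/(1-q-q\,p_1)$.
- A labelled cycle of length $j$ is a necklace of $j$ beads. Its neutral beads are indistinguishable and at least one bead is marked. These necklaces have characteristic $q^j(Z_j-1)$.

The sets of at most $m_j$ cycles of length $j$ contribute

$$\sum_{i\le m_j}h_i\bigl[q^j(Z_j-1)\bigr]=h_{m_j}\bigl[1+q^j(Z_j-1)\bigr].$$

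By Corollary 2.4 and (1.1), for $s\le L-2d$,

$$\operatorname{ch}R_d(K)^H=\text{the component of degree $s$ of }\ \Omega[p_1]\,\Phi_d(K).\tag{3.1}$$

On the other hand, let $b_\mu$ be the multiplicity of $\mu[n]$ in $R_d(K)$. A partial permutation with at most $d$ arcs uses at most $2d$ points, and its function is fixed by all permutations of the other points. By Young's rule,

$$\text{every constituent $\mu[n]$ of $V_d(\mathfrak S_n)$ satisfies }|\mu|\le2d.\tag{3.2}$$

The same holds for all subquotients of $V_d(\mathfrak S_n)$, in particular for $R_d(K)$.

The $H$-invariants of the irreducible module $\mu[n]$ have characteristic $s_{\mu[n]/(n-s)}$, which is zero if $|\mu|>s$. Suppose that $|\mu|\le s\le L-2d$ and $b_\mu\ne0$. Then $\mu_1\le2d\le n-s$. The skew shape is the union of $\mu$ and a row sharing no column with it, so its Schur function is $h_{s-|\mu|}\,s_\mu$. Thus the left side of (3.1) is also the component of degree $s$ of $\Omega[p_1]\sum_\mu b_\mu s_\mu$.

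As $\Omega[p_1]$ has constant term $1$, the functions $\sum_\mu b_\mu s_\mu$ and $\Phi_d(K)$ agree in all degrees up to $L-2d$. This is part (1) of Theorem 1.2. Neither function has a term of degree greater than $2d$, by (3.2) and (1.1). Part (2) follows. ∎

Now take $K=C_n$ with $n=m+1$ and $d=m-N$. The product over $j$ in (1.1) equals $1$ modulo $q^n$, and $n-2d=2N+1-m$. Adding the multiplicities in $R_0,\dots,R_d$ and using (1.3), we obtain part (1) of Theorem 1.3. The inequality $3m\le4N+1$ is the same as $4d\le n$, and then there is no other constituent by (3.2).

*Example* 3.1. We have $\Phi_1(K)=p_1^2+\chi(m_1\ge1)\,p_1$ and

$$\Phi_2(K)=p_1^2+p_1^3+h_2[p_1^2]+\chi(m_1\ge1)\,p_1^3+\chi(m_1\ge2)\,h_2+\chi(m_2\ge1)\,(p_1+h_2).$$

For $K=C_8$ the three terms of $\Phi_2$ give modules of dimensions $41$, $191$ and $321$. The spaces $R_0$, $R_1$, $R_2$ thus have dimensions $1$, $41$, $553$, and $\dim I_7(5)=595$.

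3.2. *The alternating formula.* It remains to show that $\operatorname{ch}I_m(N)=T_{m+1}$. We remove all the short cycles from $V_d(\mathfrak S_n)$, much as the fixed points are removed in [LLR26]. Let $U^{(k)}$ be the subspace of $V_d(\mathfrak S_n)$ spanned by the $z_F$ with $\#F\le d$ and $\operatorname{cyc}F\ge k$. Then

$$V_d(\mathfrak S_n)=U^{(0)}\supset U^{(1)}\supset\cdots\supset U^{(d+1)}=0.$$

Put $W_d(n):=U^{(0)}/U^{(1)}$. For $d<n$ the functions of $U^{(1)}$ vanish on $C_n$, so that restriction defines a surjection $\rho:W_d(n)\to V_d(C_n)$.

**Proposition 3.2.** *If $n\ge1$ and $n\ge4d$, the map $\rho$ is bijective.*

*Proof.* The case $d=0$ is clear. Otherwise take $s=2d$ in Section 2. By (3.2) every nonzero submodule of $W_d(n)$ has a nonzero $H$-invariant vector. It suffices, therefore, to prove that $\rho$ is injective on $W_d(n)^H$.

That space is spanned by the classes of the $\bar z_F$, where $F$ is a forest. Step (A) of §2.1 is valid on the whole of $\mathfrak S_n$, and its terms having a cycle are zero in $W_d(n)$. So $W_d(n)^H$ is spanned by the classes of the $f_{G,k}$ of weight at most $d$ in which $G$ has no cycle. Their restrictions to $C_n$ are linearly independent by Proposition 2.3. ∎

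Keep the assumption $n\ge4d$ and let $0\le k\le d$. Let $\Gamma$ run over the permutations of the $k$-element subsets of $[n]$. A function on the permutations of the complement of such a subset can be viewed as a function on the elements of $\mathfrak S_n$ containing $\Gamma$, and then extended by zero. This gives the first map of the chain

$$\bigoplus_\Gamma W_{d-k}(n-k)\longrightarrow U^{(k)}/U^{(k+1)}\longrightarrow\bigoplus_\Gamma V_{d-k}(C_{n-k}).\tag{3.3}$$

It is surjective, by the cycle-path decomposition.

The second map is restriction to the permutations made of some $\Gamma$ and one further cycle, of length $n-k$. As $n-k>d$, a partial permutation with at most $d$ arcs contained in such a permutation has all its cycles in $\Gamma$. The second map is therefore well defined, and the composite is a direct sum of maps $\rho$. These are bijective by Proposition 3.2, since $n-k\ge4(d-k)$. Hence both maps in (3.3) are isomorphisms of $\mathfrak S_n$-modules.

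The action of $\mathfrak S_k$ on itself by conjugation has characteristic $\sum_{\lambda\vdash k}p_\lambda$. With $N=n-d-1$, relations (1.2), (1.3) and (3.3) give

$$E_n=\sum_{k=0}^{d}\Bigl(\sum_{\lambda\vdash k}p_\lambda\Bigr)\operatorname{ch}I_{n-k-1}(N)\qquad(N<n,\ \ 3n\le4N+4).$$

In other words, the identity

$$\sum_{n}E_n=\prod_{i\ge1}\frac1{1-p_i}\ \sum_{n>N}\operatorname{ch}I_{n-1}(N)$$

holds in all degrees up to $(4N+4)/3$. Comparison with (1.4) gives $\operatorname{ch}I_m(N)=T_{m+1}$ for $3m\le4N+1$.

Restriction from $\mathfrak S_{m+1}$ to $\mathfrak S_m$ corresponds to $\partial/\partial p_1$, and $P_m$ is the regular $\mathfrak S_m$-module, whence the cocharacter. Finally, only the factor $1-p_1$ in (1.4) contributes to dimensions. By Theorem 1.1 we get $\dim I_m(N)=a_{m+1}-(m+1)\,a_m$, which is (1.5). The proof of Theorem 1.3 is complete. ∎

*Example* 3.3. For $N=5$, $m=7$ we have $a_8=1+7^2+20^2+21^2=891$ and $a_7=1+6^2=37$. Then $891-8\cdot37=595$, in agreement with Example 3.1. The first case with $m=N+3$ is $N=8$, $m=11$. There $a_{12}=159404$ and $a_{11}=4062$, so that $\dim I_{11}(8)=110660$.
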